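\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Free boundary problems for the Lam\'e system]{Free boundary problems for the Lam\'e system\\ and non-scattering elastic inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system of isotropic linear elasticity
$$
\left\{
\begin{array}{ll}
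\dv(\C\nabla u)+qu=\dv(\sigma\chi_\Omega)+f\chi_\Omega & \text{in }B_1,\\
u=0 & \text{a.e. in }B_1\setminus\Omega,
\end{array}
\right.
$$
with an unknown open set $\Omega$. It describes elastic bodies that fail to scatter an incident wave.

When $\sigma=0$ and $f\neq0$ we establish Caffarelli's alternative, with no a priori regularity of $\Omega$: at each free boundary point either $\p\Omega$ is smooth or the complement of $\Omega$ is thin. When $\sigma$ is invertible we show, in dimensions two and three, that Lipschitz free boundaries are smooth, with no transversality condition. In both cases smoothness improves to analyticity for analytic data.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
A penetrable body is called non-scattering if some incident wave passes through it and leaves no trace outside. Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} discovered that, for acoustic waves, a corner prevents this. Later Cakoni--Vogelius \cite{CV} and Salo--Shahgholian \cite{SS} observed that the scattered field of a non-scattering body solves a no-sign obstacle problem. The theory of \cite{Caf,CKS,ALS} then covers singularities of every shape: wherever the contrast and the incident wave do not vanish, either the boundary is smooth or the complement of the body is thin. A jump in the leading coefficients gives a problem of Bernoulli type. This was treated, under a transversality condition, by Cakoni--Vogelius--Xiao \cite{CVX} and Kow--Salo--Shahgholian \cite{KSS}. A recent account is \cite{Survey}.

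For elastic waves, the results known to us concern special geometries. Bl{\aa}sten and Lin \cite{BL} proved that a source which does not vanish at a convex corner or edge must radiate, and media with such corners are studied in \cite{DLS,BDLM}. These proofs test the equation against explicit solutions in a model cone. To our knowledge, the elastic counterparts of the theorems in \cite{CV,SS,KSS} have remained open. The difficulty is that the scalar theory rests on the maximum principle and on the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}, and neither applies to the components of an elastic displacement.

Here we prove these counterparts. For sources and for contrasts in density, we combine the dilatation and the rotation of the displacement into one vector field. This field is not a gradient, but it has all the properties of $\nabla u$ that the scalar theory uses. For contrasts in stiffness, we classify global solutions through the Newtonian potential of $\Omega$. The passage from the elastic field to this potential comes from the work on Eshelby's conjecture by Kang--Milton \cite{KM} and Ammari et al.\ \cite{A+}. It determines the potential completely unless the stress has a double eigenvalue. We handle that case with the formula of \cite{ACF} and a sliding argument.

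\subsection{Setting of the problem}
Let $n\geq2$. For $u:B_1\to\R^n$ we write $(\nabla u)_{ij}=\p_ju_i$, we take divergences of matrices row by row, and we set
$$
\C M:=\lambda\,({\rm tr}\,M)\Id+\mu\,(M+M^T),\qquad \LL u:=\dv(\C\nabla u).
$$
We study weak solutions $u\in H^1(B_1;\R^n)$ of
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\LL u+qu=\dv(\sigma\chi_\Omega)+f\chi_\Omega & \text{in }B_1,\\
u=0 & \text{a.e. in }\Lambda:=B_1\setminus\Omega,
\end{array}
\right.
\end{equation}
under the following standing hypotheses.
\begin{enumerate}
\item[(H0)] The scalar functions $\lambda,\mu,q$, the vector field $f$ and the symmetric matrix field $\sigma$ are real and smooth in $\overline B_1$. We call them the data.
\item[(H1)] $\mu>0$ and $n\lambda+2\mu>0$ in $\overline B_1$.
\item[(H2)] $\Omega$ is open, and $|\Lambda\cap B_r(x)|>0$ for all $x\in\Lambda$ and $r>0$.
\end{enumerate}
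The second part of (H2) is a normalization, which can always be achieved by adding a null set to $\Omega$.

Let us recall how \eqref{eq:main} arises in scattering. Let $D$ be a bounded open set that equals the interior of its closure, with $\R^n\setminus\overline D$ connected. The medium has constant elasticity tensor $\C_0$ and density $\rho_0$ outside $D$, and tensor $\C$ and density $\rho$ inside. Both tensors are isotropic and satisfy (H1). An incident wave of frequency $\kappa>0$ is a complex solution of $\dv(\C_0\nabla u^i)+\kappa^2\rho_0u^i=0$ in a neighborhood of $\overline D$. We say that $u^i$ is \emph{not scattered} if the scattered field $u$ has zero far field. By Rellich's lemma this means that $u=0$ outside $\overline D$. Subtracting the equation of $u^i$ from that of $u^i+u$, one finds \eqref{eq:main} with
\begin{equation}\label{eq:scatt}
\Omega=D,\qquad q=\kappa^2\rho,\qquad \sigma=(\C_0-\C)\nabla u^i,\qquad f=\kappa^2(\rho_0-\rho)u^i .
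\end{equation}
A non-radiating source $f\chi_D$ gives \eqref{eq:main} with $\sigma=0$.

\subsection{Main results}
We call $x^0\in\p\Omega\cap B_1$ a \emph{regular point} if, near $x^0$, the set $\Omega$ is the epigraph of a $C^\infty$ function, and this function is real analytic in case the data are. We say that $\Lambda$ is \emph{thin} at $x^0$ if $\Lambda\cap B_r(x^0)$ is contained in a slab of width $o(r)$ as $r\to0$.

\begin{theorem}[Obstacle-type problem]\label{thm:1}
Let $n\geq 2$, let $u$ solve \eqref{eq:main} with $\sigma\equiv0$, and let $x^0\in\p\Omega\cap B_1$ satisfy $f(x^0)\neq0$. Then $\p\Omega$ has finite $\mathcal H^{n-1}$ measure near $x^0$, and either $x^0$ is a regular point or $\Lambda$ is thin at $x^0$.
\end{theorem}

When $\sigma\neq0$ we start from a Lipschitz boundary. The conclusion then depends on the rank of $\sigma$.

\begin{theorem}[Bernoulli-type problem]\label{thm:2}
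Let $n\in\{2,3\}$, let $u$ solve \eqref{eq:main}, and suppose that, near $x^0\in\p\Omega\cap B_1$, the set $\Omega$ is a Lipschitz epigraph in some direction $\xi$.
\begin{enumerate}[(a)]
\item If $\sigma(x^0)$ is invertible, then $x^0$ is a regular point.
\item If $\sigma(x^0)$ has rank $n-1$, then $\p\Omega$ has a tangent plane at $x^0$. The point is regular provided the normal $\nu$ satisfies $\sigma(x^0)\nu\neq0$.
\item If $\sigma(x^0)$ is a nonzero multiple of $\xi\otimes\xi$, then $x^0$ is a regular point.
\end{enumerate}
\end{theorem}

The rank in (b) cannot be lowered. Indeed, for $n=3$, $\sigma=e_3\otimes e_3$ and $f=0$, the function $u=0$ solves \eqref{eq:main} for every cylinder $\Omega$ parallel to $e_3$. In the scalar equation $\Delta u=\dv(e\chi_\Omega)$ such cylinders are always solutions, so a transversality condition is unavoidable there. Part (a) therefore has no scalar analogue.

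\begin{corollary}[Non-scattering inclusions]\label{cor}
Let $n\in\{2,3\}$, let $\lambda,\mu,\rho$ be real analytic near $\overline D$, and let $x^0\in\p D$. Assume that $u^i$ is not scattered.
\begin{enumerate}[(a)]
\item Suppose that $\C\equiv\C_0$, $\rho(x^0)\neq\rho_0$ and $u^i(x^0)\neq0$. Then either $\p D$ is real analytic near $x^0$, or $\R^n\setminus D$ is thin at $x^0$.
\item Suppose that $D$ is Lipschitz and that the matrix $\sigma(x^0)$ in \eqref{eq:scatt} has rank at least $n-1$. Then $\p D$ has a normal $\nu$ at $x^0$, and it is real analytic near $x^0$ if $\sigma(x^0)\nu\neq0$.
\end{enumerate}
In particular, a Lipschitz inclusion with $\lambda\neq\lambda_0$ and $\lambda+2\mu\neq\lambda_0+2\mu_0$ at all points of $\p D$ scatters every plane pressure wave, at every frequency, unless $\p D$ is real analytic.
\end{corollary}

\begin{remark}
Theorem \ref{thm:2} also applies to Eshelby's problem $\LL u=\dv(\sigma\chi_D)$ in $\R^3$, with constant $\C$ and $\sigma$. If $u$ equals a polynomial $P$ in $D$, then $P-u$ solves \eqref{eq:main} with $\Omega=\R^3\setminus\overline D$. So a Lipschitz inclusion with polynomial strain for a single invertible $\sigma$ has analytic boundary; compare \cite{Rod} for polyhedra. We do not prove that such an inclusion is an ellipsoid. Nor do we treat anisotropic tensors $\C$, or points where the non-degeneracy assumptions above fail.
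\end{remark}

Section \ref{sec:reg} contains the optimal bounds for $u$ that make a blow-up analysis possible. Blow-ups are classified in Section \ref{sec:global}, which is where isotropy is essential. Section \ref{sec:local} passes from a flat blow-up to a smooth boundary, and Section \ref{sec:proofs} assembles the proofs.

\section{Optimal regularity}\label{sec:reg}

\subsection{A gradient bound}
Calder\'on--Zygmund theory only places the top derivatives of $u$ in BMO. To bound them we use the dichotomy of Andersson--Lindgren--Shahgholian \cite{ALS} and Figalli--Shahgholian \cite[Section 2]{FS}: as long as their average is large, the set $\Lambda$ is so small that the oscillation decays. A version for transmission systems is due to Figalli--Kim--Shahgholian \cite{FKS}. We include a short proof of the form we need.

\begin{lemma}\label{lem:grad}
Let $w\in H^1(B_1;\R^n)$ solve $\LL w=\dv(G+H\chi_\Lambda)$, and assume that $\nabla w=0$ a.e.\ in $\Lambda$. Then
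$$
\|\nabla w\|_{L^\infty(B_{1/2})}\leq C\bigl(\|\nabla w\|_{L^2(B_1)}+\|G\|_{C^{1/2}(B_1)}+\|H\|_{L^\infty(B_1)}\bigr),
$$
where $C$ depends only on $n,\lambda,\mu$.
\end{lemma}

\begin{proof}
We may assume that the sum on the right equals $1$. The $L^p$ theory of elliptic systems \cite[Chapter 7]{GM} gives $\|\nabla w\|_{L^{2n}(B_{3/4})}\leq C$. Fix a Lebesgue point $x^0\in B_{1/2}$ of $\nabla w$, and center all balls at $x^0$. For $r\leq 1/4$ let $P(r)$ be the average of $\nabla w$ in $B_r$, and set
$$
E(r)^2:=\frac1{|B_r|}\int_{B_r}|\nabla w-P(r)|^2,\qquad \delta(r)^2:=\frac{|\Lambda\cap B_r|}{|B_r|}.
$$
Let $z\in H^1_0(B_r)$ solve
$$
\dv(\C(x^0)\nabla z)=\dv\bigl(G-G(x^0)-(\C-\C(x^0))\nabla w+H\chi_\Lambda\bigr).
$$
By the energy estimate, $|B_r|^{-1/2}\|\nabla z\|_{L^2(B_r)}\leq C(r^{1/2}+\delta(r))$. Since $w-z$ solves a homogeneous system with constant coefficients, for $\vartheta\in(0,1/2)$ we obtain
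$$
E(\vartheta r)\leq C\vartheta E(r)+C\vartheta^{-n/2}\bigl(r^{1/2}+\delta(r)\bigr).
$$
Fix $\vartheta$ with $C\vartheta\leq1/4$, and use the index $j$ for quantities at radius $r_j:=\vartheta^j/4$. Then
\begin{equation}\label{eq:decay}
E_{j+1}\leq \tfrac14E_j+C_0\bigl(r_j^{1/2}+\delta_j\bigr),\qquad |P_{j+1}-P_j|\leq C_0E_j .
\end{equation}
As $\delta_j\leq1$, this gives $E_j\leq C$ for all $j$.

Because $\nabla w=0$ a.e.\ in $\Lambda$, we also have $|P_j|\,\delta_j\leq E_j$. Hence
\begin{equation}\label{eq:decay2}
|P_j|\geq 4C_0\quad\Longrightarrow\quad E_{j+1}\leq\tfrac12E_j+C_0r_j^{1/2}.
\end{equation}
If $|P_j|<4C_0$ for infinitely many $j$, then $|\nabla w(x^0)|\leq4C_0$. Otherwise, let $j_0$ be the least index such that $|P_j|\geq4C_0$ for all $j\geq j_0$. By minimality and \eqref{eq:decay}, $|P_{j_0}|\leq C$. By \eqref{eq:decay2}, $\sum_{j\geq j_0}E_j\leq C$. The second inequality in \eqref{eq:decay} now yields $|\nabla w(x^0)|\leq C$.
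\end{proof}

\subsection{Bounds for solutions}

\begin{proposition}\label{prop:reg}
Every solution of \eqref{eq:main} is locally Lipschitz in $B_1$. If $\sigma\equiv0$, then $u\in C^{1,1}_{\rm loc}(B_1)$, and $u$ and $\nabla u$ vanish at every point of $\Lambda$.
\end{proposition}

\begin{proof}
By $L^p$ estimates $u$ is locally bounded. So $f\chi_\Omega-qu$ is locally the divergence of a $C^{1/2}$ field $G_1$, namely the gradient of its Newtonian potential. Lemma \ref{lem:grad} applies, in smaller balls, with $G=\sigma+G_1$ and $H=-\sigma$.

If $\sigma\equiv0$, then $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$. Thus $u\in C^{1,1/2}_{\rm loc}$, and $\nabla u$, $D^2u$ vanish a.e.\ in $\Lambda$. By (H2) and continuity, $u=\nabla u=0$ on $\Lambda$. Differentiating the equation in a direction $e$ gives
\begin{equation}\label{eq:diff}
\LL\,\p_eu=\dv(\Sigma_e\chi_\Omega),\qquad \Sigma_e:=(f-qu)\otimes e-(\p_e\C)\nabla u .
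\end{equation}
We conclude by Lemma \ref{lem:grad} with $G=-H=\Sigma_e$.
\end{proof}

\section{Non-degeneracy and global solutions}\label{sec:global}

\subsection{A sign lemma}
For a scalar Lipschitz function $W$ with $W(0)=0$, set
$$
\Phi(r,W):=\frac1{r^4}\int_{B_r}\frac{|\nabla W^+|^2}{|x|^{n-2}}\,dx\int_{B_r}\frac{|\nabla W^-|^2}{|x|^{n-2}}\,dx .
$$
We use three known facts.
\begin{enumerate}
\item[-] If $W^\pm$ are subharmonic, then $\Phi$ is nondecreasing in $r$ \cite{ACF}.
\item[-] If in addition $\Phi$ is a positive constant, then $W^\pm$ are positive multiples of $(x\cdot\nu)^\pm$ for some unit vector $\nu$ \cite[Theorem 2.9]{PSU}.
\item[-] If $\Delta W^\pm\geq-C$, then $\Phi(0^+,W)$ exists \cite[Theorem 1.6]{CJK}.
\end{enumerate}

\begin{lemma}\label{lem:sign}
Let $W$ be Lipschitz, with $W(0)=0$.
\begin{enumerate}[(i)]
\item Assume that $|\Delta W|\leq C$ in $\{W\neq0\}$ near the origin, and that $W(r_kx)/r_k\to W_0$ locally uniformly for some $r_k\to0$. If $|\{W_0=0\}|>0$, then $W_0$ does not change sign.
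\item Assume that $W$ is Lipschitz in all of $\R^n$, harmonic in $\{W\neq0\}$, and zero in an open cone with vertex at $0$. Then $W$ does not change sign.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), let $W_0$ be a limit of $W_k:=W(r_k\,\cdot)/r_k$ with $r_k\to\infty$. In both cases the functions $W_k^\pm$ are uniformly Lipschitz and satisfy $\Delta W_k^\pm\geq-o(1)$. Their Laplacians are therefore locally bounded as measures, and uniform convergence improves to convergence in $H^1_{\rm loc}$. Thus $W_0^\pm$ are subharmonic, and $\Phi(r,W_0)=\lim_k\Phi(rr_k,W)$ does not depend on $r$. This constant is zero, because $W_0$ vanishes on a set of positive measure. This proves (i). In case (ii) we get $\Phi(\infty,W)=0$, and so $\Phi(\cdot,W)\equiv0$ by monotonicity.
\end{proof}

\subsection{Non-degeneracy and blow-ups when $\sigma=0$}\label{sec:v}
In this subsection $\sigma\equiv0$, $0\in\p\Omega$ and $f(0)\neq0$. We introduce the weighted dilatation and rotation
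\begin{equation}\label{eq:thetaomega}
\theta:=(\lambda+2\mu)\dv u,\qquad \omega_{ij}:=\mu\,(\p_ju_i-\p_iu_j),
\end{equation}
and, summing over repeated indices, the vector field
$$
v_j:=g_j\,\theta+g_i\,\omega_{ij},\qquad g:=\frac{f(0)}{|f(0)|^2}.
$$
By Proposition \ref{prop:reg}, $v$ is Lipschitz in $B_{1/2}$ and vanishes on $\Lambda$. It is smooth in $\Omega$.

\begin{lemma}\label{lem:v}
For every unit vector $e$ we have, in $B_{1/2}$,
\begin{equation}\label{eq:v}
\dv v=\gamma\chi_\Omega,\qquad \Delta(v\cdot e)=\dv(b_e\chi_\Omega)+R_e ,
\end{equation}
where $\gamma$ and $b_e$ are Lipschitz, $\gamma(0)=1$, $b_e(0)=e$, and $R_e$ is bounded. All bounds are uniform in $e$. In particular $|\Delta v|\leq C$ in $\Omega\cap B_{1/2}$.
\end{lemma}

\begin{proof}
We have $\C\nabla u=\theta\Id+\omega+2\mu S$, where $S:=(\nabla u)^T-(\dv u)\Id$ is divergence free. So \eqref{eq:main} reads
$$
T:=\nabla\theta+\dv\omega=h\chi_\Omega,\qquad h:=f-qu-2S\nabla\mu .
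$$
Here $h$ is Lipschitz and $h(0)=f(0)$. Since $\dv v=g\cdot T$, the first identity holds with $\gamma=g\cdot h$.

In the cyclic sum $c_{ijk}:=\p_k\omega_{ij}+\p_i\omega_{jk}+\p_j\omega_{ki}$ the second derivatives of $u$ cancel, so $c_{ijk}$ is Lipschitz. As $\omega$ is antisymmetric,
\begin{equation}\label{eq:divcurl}
\Delta\theta=\dv T,\qquad \Delta\omega_{ij}=\p_jT_i-\p_iT_j+\p_kc_{ijk}.
\end{equation}
This gives the second identity, with
$$
b_e=(g\cdot e)h+(g\cdot h)e-(h\cdot e)g,\qquad R_e=g_ie_j\p_kc_{ijk}.
$$
Finally $b_e(0)=e$, because $h(0)$ is parallel to $g$ and $g\cdot h(0)=1$.
\end{proof}

Choose $r_0$ so small that $\gamma\geq1/2$ in $B_{4r_0}$. In $\Omega$ we have $|\nabla v|^2\geq(\dv v)^2/n$ and $|v\cdot\Delta v|\leq C|x|$. Hence, after decreasing $r_0$,
\begin{equation}\label{eq:sub}
|\nabla v|^2\geq\frac1{4n},\qquad \Delta|v|^2\geq\frac1{4n}\qquad\text{in }\Omega\cap B_{4r_0}.
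\end{equation}

\begin{lemma}\label{lem:nondeg}
For all $x\in\overline\Omega\cap B_{r_0}$ and $r<r_0$,
\begin{equation}\label{eq:nondeg}
\max_{\p B_r(x)}|v|\geq\frac r{3n}.
\end{equation}
Moreover $\mathcal H^{n-1}(\p\Omega\cap B_{r_0})<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:sub} the set $\{v\neq0\}$ is dense in $\Omega\cap B_{r_0}$, so we may assume $v(x)\neq0$. The function $|v(y)|^2-|y-x|^2/(8n^2)$ is subharmonic in $\Omega\cap B_r(x)$, positive at $x$, and nonpositive on $\p\Omega$. It is therefore positive somewhere on $\p B_r(x)$, which proves \eqref{eq:nondeg}.

For the measure bound we follow Caffarelli \cite{Caf2}. Since $\Delta v_j^\pm\geq-C$, the distributions $\Delta v_j$ are finite measures in $B_{3r_0}$. We test them with a cutoff function times the truncation of $v_j$ at heights $\pm t$, and obtain
$$
\int_{B_{2r_0}\cap\{|v_j|<t\}}|\nabla v_j|^2\leq Ct .
$$
By \eqref{eq:sub}, this gives $|\Omega\cap B_{2r_0}\cap\{|v|<t\}|\leq Ct$. Now let $x\in\p\Omega\cap B_{r_0}$. By \eqref{eq:nondeg} and the Lipschitz bound, $B_r(x)$ contains a set of measure $cr^n$ on which $0<|v|<Cr$. So a disjoint family of such balls has at most $Cr^{1-n}$ members.
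\end{proof}

\begin{proposition}\label{prop:blow}
Let $r_k\to0$, and let $v(r_kx)/r_k\to V$ locally uniformly. Then one of the following holds.
\begin{enumerate}[(i)]
\item $V$ is a nonzero linear map.
\item $V(x)=(x\cdot\nu)^+\nu$ for a unit vector $\nu$, and $\Omega/r_k\to\{x\cdot\nu>0\}$ in $L^1_{\rm loc}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be a weak$^*$ limit point of $\chi_{\Omega/r_k}$. By \eqref{eq:v},
$$
\dv V=\chi,\qquad \Delta V=\nabla\chi,\qquad (1-\chi)V=0\qquad\text{in }\R^n .
$$
Since $\nabla V=0$ a.e.\ in $\{V=0\}$, it follows that $\chi=\chi_{\{V\neq0\}}$. If $|\{V=0\}|=0$, then $V$ is harmonic and Lipschitz, with $V(0)=0$ and $\dv V=1$. This is case (i).

Suppose that $|\{V=0\}|>0$. The functions $\p_iV_j-\p_jV_i$ are harmonic in $\R^n$ and vanish a.e.\ in $\{V=0\}$, so they vanish identically. By Lemma \ref{lem:sign}(i), none of the functions $V\cdot e$ changes sign. Two nonzero vectors that are not positively proportional can be strictly separated by a hyperplane through the origin. Hence $V=\psi\,\nu$ for a unit vector $\nu$ and a function $\psi\geq0$. As $V$ is curl free, $\psi$ depends only on $t=x\cdot\nu$, and $\psi'=\chi_{\{\psi>0\}}$. Together with $\psi(0)=0$ and \eqref{eq:nondeg}, this forces $\psi=t^+$.
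\end{proof}

\subsection{Classification of global solutions when $\sigma\neq0$}

\begin{proposition}\label{prop:global}
Let $n\in\{2,3\}$, and let $\lambda,\mu,\sigma$ be constant. Let $\Omega\subset\R^n$ be the epigraph, in a direction $\xi$, of a globally Lipschitz function, with $0\in\p\Omega$. Suppose that $u$ is globally Lipschitz, vanishes outside $\Omega$, and solves $\LL u=\dv(\sigma\chi_\Omega)$ in $\R^n$. If $\sigma$ has rank at least $n-1$, or is a nonzero multiple of $\xi\otimes\xi$, then $\Omega$ is a half-space.
\end{proposition}

\begin{proof}
Put $O:=\R^n\setminus\overline\Omega$. This set is connected and contains an open cone with vertex at $0$. Let $\Gamma$ be the fundamental solution of $\Delta$, let $\Gamma_y$ be the second order Taylor polynomial of $\Gamma(\cdot-y)$ at the origin, and define
$$
N(x):=\int_\Omega\bigl(\Gamma(x-y)-\chi_{\{|y|>1\}}\Gamma_y(x)\bigr)\,dy .
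$$
Then $\Delta N=\chi_\Omega$, $D^2N\in{\rm BMO}(\R^n)$, and
\begin{equation}\label{eq:D3}
D^3N(x)=\int_\Omega D^3\Gamma(x-y)\,dy\qquad\text{for }x\in O,
\end{equation}
the integral being absolutely convergent. Recall that an entire harmonic function in BMO is constant.

\smallskip\noindent
\emph{Step 1: if $\p_eN$ equals an affine function $l$ in $O$, then $W:=\p_eN-l$ does not change sign.}
The field $\nabla W$ is in BMO and vanishes in $O$, which fills a fixed fraction of every ball centered on $\p\Omega$. So the averages of $|\nabla W|$ over such balls are uniformly bounded. Since $W$ is harmonic in $\Omega$, the mean value property shows that $W$ is globally Lipschitz. Lemma \ref{lem:sign}(ii) now applies.

\smallskip\noindent
\emph{Step 2: it is enough to prove that}
\begin{equation}\label{eq:goal}
D^3N=0\qquad\text{in }O .
\end{equation}
Indeed, $N$ then equals a quadratic polynomial $Q$ in $O$, and by Step 1 no directional derivative of $U:=N-Q$ changes sign. As in Proposition \ref{prop:blow}, $\nabla U$ takes values in a ray. So $U$, and with it $\chi_\Omega=\Delta U$, depends on one variable only. An epigraph with this property is a half-space.

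\smallskip\noindent
\emph{Step 3: distinct or equal eigenvalues.}
Choose coordinates in which $\sigma={\rm diag}(\sigma_1,\dots,\sigma_n)$, and define $\omega$ by \eqref{eq:thetaomega}. Taking the curl of the equation gives $\Delta\omega_{ij}=(\sigma_i-\sigma_j)\p_{ij}\chi_\Omega$, with no summation. Thus $\omega_{ij}-(\sigma_i-\sigma_j)\p_{ij}N$ is constant in $\R^n$, and
\begin{equation}\label{eq:mixed}
\p_{ij}N\ \text{ is constant in $O$ whenever }\sigma_i\neq\sigma_j .
\end{equation}
If the eigenvalues are distinct, all mixed third derivatives of $N$ vanish in $O$. So do the pure ones, because $\Delta N=0$ there.

If $\sigma=\sigma_1\Id$ with $\sigma_1\neq0$, then $\omega\equiv0$, and the equation becomes $(\lambda+2\mu)\Delta u=\sigma_1\nabla\chi_\Omega$. Hence $(\lambda+2\mu)\nabla u-\sigma_1D^2N$ is constant in $\R^n$, and \eqref{eq:goal} holds again.

\smallskip\noindent
\emph{Step 4: a double eigenvalue.}
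We are left with $n=3$ and $\sigma_1=\sigma_2\neq\sigma_3$. By \eqref{eq:mixed} and $\Delta N=0$, the function $\p_3N$ is affine in $O$. Let $W$ be given by Step 1 with $e=e_3$. After reversing $e_3$ if necessary, $W\geq0$. Then $W$ is subharmonic, that is, $\p_3\chi_\Omega=\Delta W\geq0$.

It follows that the sets $\Omega_t:=\Omega+te_3$ decrease as $t$ increases. They are epigraphs in the direction $\xi$ with a common Lipschitz constant. So their limit $\Omega_\infty$ as $t\to\infty$ is either empty, or a Lipschitz epigraph that is invariant under translations along $e_3$.

Fix $x\in O$. The half-line $\{x-te_3:t\geq0\}$ lies in $O$, and $D^3N$ is constant on it because $\p_3N$ is affine. By \eqref{eq:D3} and dominated convergence,
\begin{equation}\label{eq:slide}
D^3N(x)=\lim_{t\to\infty}\int_{\Omega_t}D^3\Gamma(x-y)\,dy=\int_{\Omega_\infty}D^3\Gamma(x-y)\,dy .
\end{equation}
If $\Omega_\infty$ is empty we are done. This is what happens when $\sigma_1=0$, since our assumptions then force $\xi$ to be parallel to $e_3$.

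Suppose finally that $\sigma_1\neq0$ and $\Omega_\infty\neq\emptyset$. Along a subsequence, $u(\cdot-te_3)$ converges to a Lipschitz map $u_\infty$ that vanishes outside $\Omega_\infty$. As $\p_3\chi_{\Omega_\infty}=0$,
$$
\LL u_\infty=\dv(\sigma\chi_{\Omega_\infty})=\dv(\sigma_1\chi_{\Omega_\infty}\Id).
$$
So the case of equal eigenvalues in Step 3 applies to $\Omega_\infty$. It shows that the last integral in \eqref{eq:slide} is zero.
\end{proof}

\section{Local solutions and improvement of flatness}\label{sec:local}

\subsection{Directional monotonicity}
We return to the setting of Section \ref{sec:v}. The next proof adapts the auxiliary function $C\p_eu-|\nabla u|^2$ of the scalar theory, see \cite[Chapter 4]{PSU} and \cite[Lemma 4.2]{FS}.

\begin{lemma}\label{lem:lip}
If case (ii) of Proposition \ref{prop:blow} occurs for some sequence $r_k$, then near the origin $\Omega$ is a Lipschitz epigraph in the direction $\nu$.
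\end{lemma}

\begin{proof}
Set $\e:=1/(400n^2)$, $\tilde v:=v(r_k\,\cdot)/r_k$ and $\tilde\Omega:=\Omega/r_k$. For $k$ large, $|\tilde v-(x\cdot\nu)^+\nu|\leq\e$ in $B_1$ and $|\Delta\tilde v|\leq\e$ in $\tilde\Omega\cap B_1$. Given a unit vector $e$ with $e\cdot\nu\geq1/2$, let $\phi:=2\,\tilde v\cdot e-|\tilde v|^2$. By \eqref{eq:sub},
$$
\phi\geq-5\e\quad\text{in }B_1,\qquad \Delta\phi\leq-\frac1{8n}\quad\text{in }\tilde\Omega\cap B_1 .
$$
Suppose that $\phi(y)<0$ for some $y\in B_{1/2}$. Then $y\in\tilde\Omega$. The function $\phi+|x-y|^2/(16n^2)$ is superharmonic in $\tilde\Omega\cap B_1$, nonnegative on the boundary of this set, and negative at $y$. This is impossible.

Hence $v\cdot e\geq0$ in $B_{r_k/2}$, and so $\Delta(v\cdot e)\geq-C$ there. By Lemma \ref{lem:nondeg}, $\Omega$ has finite perimeter near the origin. Let $\nu_\Omega$ be the inner normal on its reduced boundary. Taking singular parts in \eqref{eq:v} we get $b_e\cdot\nu_\Omega\geq0$. Thus, at $\mathcal H^{n-1}$-a.e.\ point of the reduced boundary in $B_{r_k/2}$,
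$$
e\cdot\nu_\Omega\geq-Cr_k\qquad\text{for all unit vectors $e$ with }e\cdot\nu\geq1/2 .
$$
Given a unit vector $e'$ with $|e'-\nu|\leq1/4$, take $e$ in the direction of $e'-\nu_\Omega/4$. For $k$ large this gives $e'\cdot\nu_\Omega\geq0$. So $\p_{e'}\chi_\Omega\geq0$ in $B_{r_k/2}$ for all such $e'$, and near the origin $\Omega$ agrees a.e.\ with a Lipschitz epigraph. By (H2) the two sets are equal.
\end{proof}

\subsection{A coercive linear problem}
From now on we allow maps with values in $\R^{M}$, where $M$ is a multiple of $n$, and the elasticity tensor acts on each block of $n$ components. In this section $\C_0$ denotes any constant isotropic tensor satisfying (H1).

Fix $a\in\R^M\setminus\{0\}$ and $\tau\in\R^{M\times n}$. For a map $z$ we put $s_z:=-a\cdot z/|a|^2$, and we define a constant tensor $\A$ by
\begin{equation}\label{eq:A}
\A\nabla z:\nabla\zeta:=\C_0\nabla z:\nabla\zeta+\sum_{i=1}^M\sum_{\beta=1}^{n-1}\tau_{i\beta}\bigl(\p_ns_z\,\p_\beta\zeta_i-\p_\beta s_z\,\p_n\zeta_i\bigr).
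\end{equation}
Let $\Omega=\{x_n>\varphi(x')\}$ with $|\nabla'\varphi|\leq L$, and write $\hat z(x'):=z(x',\varphi(x'))$. The brackets in \eqref{eq:A} are invariant under the shear $(x',x_n)\mapsto(x',x_n-\varphi(x'))$. Integrating by parts in a half-space we find, for Lipschitz $z,\zeta$ with $\zeta$ of compact support,
\begin{equation}\label{eq:null}
\int_\Omega\A\nabla z:\nabla\zeta=\int_\Omega\C_0\nabla z:\nabla\zeta+\int_{\R^{n-1}}\hat\zeta\cdot\tau\,(\nabla'\hat s_z,0)\,dx' .
\end{equation}

We call a map \emph{admissible} if its trace on $\p\Omega$ is parallel to $a$. If $z=\zeta$ is admissible, then $\hat\zeta=-a\hat s_\zeta$. The last integrand in \eqref{eq:null} is then a derivative of $\hat s_\zeta^{\,2}$, and its integral vanishes. By (H1) and Korn's inequality in Lipschitz epigraphs \cite{Nit},
\begin{equation}\label{eq:coercive}
\int_\Omega\A\nabla\zeta:\nabla\zeta\geq c\int_\Omega|\nabla\zeta|^2
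\end{equation}
for all admissible $\zeta\in H^1(\Omega)$ with bounded support, where $c=c(n,L,\C_0)>0$.

In a half-space $H$, the usual variational theory has the following consequences.
\begin{enumerate}
\item[(L1)] Let $z\in H^1(H\cap B_1)$ be admissible, with $\int_H\A\nabla z:\nabla\zeta=0$ for all admissible $\zeta$ supported in $B_1$. Then $\|z\|_{C^k(H\cap B_{1/2})}\leq C_k\|z\|_{L^2(H\cap B_1)}$ for all $k$.
\item[(L2)] Suppose instead that $\int_H(\tilde\A\nabla z+G):\nabla\zeta=0$, where $\tilde\A,G\in C^\alpha$ and $\|\tilde\A-\A\|_\infty\leq c/2$. Then $\|z\|_{C^{1,\alpha}(H\cap B_{1/2})}\leq C(\|z\|_{L^2}+\|G\|_{C^\alpha})$.
\end{enumerate}
Indeed, \eqref{eq:coercive} gives a Caccioppoli inequality, tangential difference quotients remain admissible, and normal derivatives are recovered from the system. This proves (L1), and (L2) follows by Campanato's freezing argument as in \cite[Chapter 5]{GM}.

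\subsection{Flat Lipschitz boundaries are $C^{1,\alpha}$}
We use an improvement of flatness based on energy estimates. Linearization without comparison principles was used for the Signorini problem in elasticity by Andersson \cite{And}.

Let $\Sigma_0$ be a constant $n\times n$ matrix, not necessarily symmetric. To an affine function $\ell(x')$ we associate $d_\ell(x):=x_n-\ell(x')$, $m_\ell:=\nabla d_\ell$, and the vector $a_\ell$ defined by
\begin{equation}\label{eq:a}
\C_0(a_\ell\otimes m_\ell)\,m_\ell=\Sigma_0m_\ell .
\end{equation}
This determines $a_\ell$, since $b\mapsto\C_0(b\otimes m)m$ is positive definite for $m\neq0$. The map $w=a_\ell\,d_\ell^+$ solves $\dv(\C_0\nabla w)=\dv(\Sigma_0\chi_{\{d_\ell>0\}})$. We measure the distance from it by
$$
\mathcal E(r,\ell):=r^{-1-n/2}\,\|w-a_\ell\,d_\ell\|_{L^2(\Omega\cap B_r)} .
$$

\begin{lemma}\label{lem:improve}
Fix $L,\delta>0$ and a compact set of pairs $(\C_0,\Sigma_0)$. There exist $\vartheta,\e_0\in(0,1)$ and $C_1$ with the following property. Let $\Omega=\{x_n>\varphi(x')\}$, with $\varphi(0)=0$ and $|\nabla'\varphi|\leq L$. Let $w$ be Lipschitz in $B_1$ and zero outside $\Omega$. Assume that, for some $0<\e\leq\e_0$,
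$$
\Bigl|\int_\Omega(\C_0\nabla w-\Sigma_0):\nabla\zeta\Bigr|\leq\e_0\,\e\,\|\zeta\|_{H^1(\Omega)}
$$
for all Lipschitz $\zeta$ supported in $B_1$. Assume also that $\mathcal E(1,\ell)\leq\e$, where $|\nabla'\ell|\leq L+1$ and $|\Sigma_0m_\ell|\geq\delta$. Then
\begin{equation}\label{eq:flat}
\|\varphi-\ell\|_{L^2(\{|x'|<c_1\})}\leq C_1\e,\qquad c_1=c_1(L)>0,
\end{equation}
and there is an affine function $\tilde\ell$ with $|\nabla'\tilde\ell-\nabla'\ell|\leq C_1\e$ and $\mathcal E(\vartheta,\tilde\ell)\leq\vartheta^{1/2}\e$.
\end{lemma}

\begin{proof}
Write $a,m,d$ for $a_\ell,m_\ell,d_\ell$. By \eqref{eq:a} we have $|a|\geq c\delta$, and the matrix $\tau:=\C_0(a\otimes m)-\Sigma_0$ satisfies $\tau m=0$. The map $z:=w-a\,d$ is admissible, with $\hat s_z=\varphi-\ell$. By the divergence theorem,
$$
\int_\Omega\tau:\nabla\zeta=\int\hat\zeta\cdot\tau\,(\nabla'\varphi,-1)\,dx'=\int\hat\zeta\cdot\tau\,(\nabla'\hat s_z,0)\,dx' .
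$$
Comparing with \eqref{eq:null}, we arrive at the exact identity
\begin{equation}\label{eq:exact}
\int_\Omega(\C_0\nabla w-\Sigma_0):\nabla\zeta=\int_\Omega\A\nabla z:\nabla\zeta ,
\end{equation}
valid whether or not $\zeta$ is admissible. Take $\zeta=\eta^2z$ with a cutoff function $\eta$, and apply \eqref{eq:coercive} to $\eta z$. This gives $\|z\|_{H^1(\Omega\cap B_{1/2})}\leq C\e$. The trace inequality yields \eqref{eq:flat}. Also, vertical reflection across the graph extends $z$ to $B_{c_1}$ with $\|z\|_{H^1(B_{c_1})}\leq C\e$.

Suppose that the last assertion fails along a sequence with $\e_0\to0$, for constants $\vartheta$ and $C_1$ to be fixed below. Pass to a subsequence along which $\C_0,\Sigma_0,\ell,\varphi$ converge, and $z/\e$ converges to a map $\bar z$ weakly in $H^1(B_{c_1})$ and strongly in $L^2(B_{c_1})$. In the next paragraph $a,m,d,\tau,\A,\C_0$ denote the limit objects.

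By \eqref{eq:flat}, in $B_{c_1}$ the domains converge to $H=\{x\cdot m>0\}$. The map $\bar z$ is admissible, because the components of $z/\e$ orthogonal to $a_\ell$, extended by zero outside $\Omega$, are bounded in $H^1$. By \eqref{eq:exact}, $\int_H\A\nabla\bar z:\nabla\zeta=0$ for all $\zeta$ supported in $B_{c_1}$. By (L1), $\bar z$ is smooth up to $\p H$, with bounds depending only on $L$, $\delta$ and the compact set. Then \eqref{eq:null} gives
\begin{equation}\label{eq:bc}
(\C_0\nabla\bar z)\,m=\tau\,(\nabla'\hat s_{\bar z},0)\qquad\text{on }\p H\cap B_{c_1}.
\end{equation}
Since $\bar z$ is parallel to $a$ on $\p H$, its Taylor expansion has the form
$$
\bar z(x)=-a\,\dot\ell(x')+b\,d(x)+O(|x|^2),
$$
with $\dot\ell$ affine and $|\nabla'\dot\ell|\leq C$. Setting $\dot m:=(-\nabla'\dot\ell,0)$, condition \eqref{eq:bc} at the origin becomes
$$
\C_0(b\otimes m+a\otimes\dot m)\,m+\tau\dot m=0 .
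$$
This is the linearization of \eqref{eq:a}, so $b$ is the derivative of $a_\ell$ in the direction $\dot\ell$.

Along the sequence, put $\tilde\ell:=\ell+\e\dot\ell$. Then $a_{\tilde\ell}\,d_{\tilde\ell}-a_\ell\,d_\ell=\e(b\,d-a\dot\ell)+o(\e)$ uniformly in $B_1$. Therefore $\mathcal E(\vartheta,\tilde\ell)\leq(C\vartheta+o(1))\e$. This is a contradiction if $\vartheta\leq c_1/2$, $2C\vartheta\leq\vartheta^{1/2}$ and $C_1\geq C$.
\end{proof}

\begin{proposition}\label{prop:C1a}
Let $\Omega$ be a Lipschitz epigraph near $0\in\p\Omega$. Let $w$ be Lipschitz, vanish outside $\Omega$, and solve $\LL w=\dv(\Sigma\chi_\Omega)+h\chi_\Omega$, with $\Sigma$ Lipschitz and $h$ bounded. Assume that $\Omega/r_k\to\{x\cdot\nu>0\}$ for some $r_k\to0$, and that $\Sigma(0)\nu\neq0$. Then $\p\Omega$ is $C^{1,1/2}$ near the origin.
\end{proposition}

\begin{proof}
Write $\Omega=\{x_n>\varphi(x')\}$ near the origin, and $\{x\cdot\nu>0\}=\{d_\ell>0\}$. Define $a_\ell$ using $\C(0)$ and $\Sigma(0)$. Any limit of $w(r_k\,\cdot)/r_k$ differs from $a_\ell\,d_\ell^+$ by an entire solution of the homogeneous system that vanishes in a half-space. By analyticity, the limit equals $a_\ell\,d_\ell^+$.

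For $x^0\in\p\Omega$, the map $w(x^0+r\,\cdot)/r$ satisfies the first hypothesis of Lemma \ref{lem:improve} with $\C_0=\C(x^0)$ and $\Sigma_0=\Sigma(x^0)$, provided $Cr\leq\e_0\e$. Take $2\delta:=|\Sigma(0)m_\ell|$, fix $\e$ small, and then take $r=r_k$ with $k$ large. By the previous paragraph and continuity, $\mathcal E(1,\ell)\leq\e$ for all $x^0\in\p\Omega$ near the origin.

We now apply the lemma at the scales $\vartheta^jr$, with $\vartheta^{j/2}\e$ in place of $\e$. The slopes move by at most $C\e$ in total, so the conditions on $\ell$ persist. By \eqref{eq:flat}, on every small ball of radius $t$ centered near the origin, $\varphi$ is within $Ct^{3/2}$ of an affine function in quadratic mean. Campanato's criterion gives $\varphi\in C^{1,1/2}$.
\end{proof}

\subsection{Higher regularity}
The last step is the partial hodograph transform of Kinderlehrer--Nirenberg--Spruck \cite{KNS}, which was applied to scalar non-scattering problems in \cite{CVX}.

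\begin{proposition}\label{prop:smooth}
Let $u$ solve \eqref{eq:main}, and let $\Omega$ be a $C^{1,1/2}$ epigraph near $0\in\p\Omega$, with inner normal $\nu$ at $0$. Assume either that $\sigma(0)\nu\neq0$, or that $\sigma\equiv0$ and $f(0)\neq0$. Then $0$ is a regular point.
\end{proposition}

\begin{proof}
Rotate so that $\nu=e_n$. Set $w:=u$ in the first case, and $w:=(u,\p_1u,\dots,\p_nu)$ in the second. By \eqref{eq:main} and \eqref{eq:diff}, the Lipschitz map $w$ vanishes on $\p\Omega$ and satisfies
\begin{equation}\label{eq:weak}
\int_\Omega\bigl(\C\nabla w-\Sigma(x,w)\bigr):\nabla\zeta+h(x,w)\cdot\zeta=0
\end{equation}
for all $\zeta$ supported near $0$. Here $\Sigma$ and $h$ are affine in $w$ and as regular in $x$ as the data, and $\Sigma(0,0)e_n\neq0$. By Schauder estimates for the Dirichlet problem, $w\in C^{1,1/2}(\overline\Omega)$ near $0$. Thus $\nabla w(0)=a\otimes e_n$ for some vector $a$. By \eqref{eq:weak}, the matrix $\tau:=\C(0)(a\otimes e_n)-\Sigma(0,0)$ satisfies $\tau e_n=0$. In particular $a\neq0$.

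The map $x\mapsto(x',a\cdot w(x)/|a|^2)$ is a $C^{1,1/2}$ diffeomorphism between neighborhoods of $0$ in $\overline\Omega$ and in $\{y_n\geq0\}$. Let $\Psi(y)=(y',\psi(y))$ be its inverse, so that $\p\Omega$ is the graph of $\psi(\cdot,0)$. Set
$$
Z:=w\circ\Psi-a\psi .
$$
Then $\psi=y_n+s_Z$, the map $Z$ is admissible, and $Z$ and $\nabla Z$ vanish at $0$. In the new variables \eqref{eq:weak} reads
$$
\int_{\{y_n>0\}}\mathcal A(y,Z,\nabla Z):\nabla\zeta+\mathcal B(y,Z,\nabla Z)\cdot\zeta=0,
$$
where $\mathcal B=(1+\p_ns_Z)\,h(\Psi,Z+a\psi)$ and
\begin{multline*}
\mathcal A=\Bigl(\C(\Psi)\bigl[a\otimes e_n+\nabla Z\,(\Id+e_n\otimes\nabla s_Z)^{-1}\bigr]-\Sigma(\Psi,Z+a\psi)\Bigr)\\
\times\bigl((1+\p_ns_Z)\Id-\nabla s_Z\otimes e_n\bigr).
\end{multline*}
Near the origin, $\mathcal A$ and $\mathcal B$ are smooth functions of their arguments, and they are analytic if the data are. The derivative of $\mathcal A$ in the gradient variable at the origin is the tensor $\A$ of \eqref{eq:A}, with $\C_0=\C(0)$.

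Tangential difference quotients of $Z$ are admissible. In a small half-ball they solve systems of the form in (L2), with $\tilde\A$ and $G$ uniformly bounded in $C^{1/2}$. Here the difference quotient of $\mathcal B$ is included in $G$, being a tangential derivative of an average of translates of $\mathcal B$. Hence $\p_\beta Z\in C^{1,1/2}$ for $\beta<n$. Solving the system for $\p_{nn}Z$, we get $Z\in C^{2,1/2}$ up to $\{y_n=0\}$.

So $Z$ is a classical solution of a nonlinear elliptic system, with the $M$ boundary conditions
$$
Z\in\R a,\qquad a\cdot\mathcal A(y,Z,\nabla Z)e_n=0 .
$$
The principal part of its linearization at $0$ is the coercive problem in (L1), which therefore satisfies the complementing condition. A $C^{2,\alpha}$ solution of such a problem is smooth up to the boundary, and analytic if the structure is analytic; see \cite[Section 11]{ADN} and \cite[Section 6.8]{Mor}. The same then holds for $\psi(\cdot,0)=s_Z(\cdot,0)$.
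\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
After a translation and a dilation, we take $x^0=0$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
The measure bound is contained in Lemma \ref{lem:nondeg}. Suppose that every blow-up $V$ of $v$ falls under case (i) of Proposition \ref{prop:blow}. Since $v=0$ on $\Lambda$, along the corresponding sequence the sets $(\Lambda/r_k)\cap B_1$ lie within distance $o(1)$ of the proper subspace $\ker V$. Every sequence $r_k\to0$ has such a subsequence, so $\Lambda$ is thin at $0$.

Otherwise case (ii) occurs for some sequence, and by Lemma \ref{lem:lip} the set $\Omega$ is a Lipschitz epigraph near $0$. By Proposition \ref{prop:reg}, $w:=\p_\nu u$ is Lipschitz and solves \eqref{eq:diff}, where $\Sigma_\nu$ is Lipschitz and $\Sigma_\nu(0)\nu=f(0)\neq0$. Propositions \ref{prop:C1a} and \ref{prop:smooth} show that $0$ is a regular point.
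\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:reg}, $u$ is Lipschitz near $0$. So every sequence $r_k\to0$ has a subsequence along which $u(r_k\,\cdot)/r_k$ and $\Omega/r_k$ converge to a global solution with coefficients $\C(0)$ and $\sigma(0)$. By Proposition \ref{prop:global}, the limit domain is a half-space $\{x\cdot\nu>0\}$, and necessarily $\nu\cdot\xi>0$.

If $\sigma(0)\nu\neq0$ for at least one such limit, then $0$ is regular by Propositions \ref{prop:C1a} and \ref{prop:smooth}. This always happens in cases (a) and (c). The only other possibility is that we are in case (b), and that every limit normal is the unique unit vector $\nu\in\ker\sigma(0)$ with $\nu\cdot\xi>0$. The blow-up of $\p\Omega$ is then unique, so $\p\Omega$ has a tangent plane with normal $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The scattered field vanishes a.e.\ outside $D$. In (a) this is because it is continuous, and in (b) because $|\p D|=0$. Since $\LL+q$ has real coefficients, for every $t\in\R$ the map ${\rm Re}\,u+t\,{\rm Im}\,u$ solves \eqref{eq:main} with data
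$$
\sigma_t:={\rm Re}\,\sigma+t\,{\rm Im}\,\sigma,\qquad f_t:={\rm Re}\,f+t\,{\rm Im}\,f .
$$
The minors of $\sigma_t(0)$, and the vectors $\sigma_t(0)\nu$ and $f_t(0)$, are polynomials in $t$. Those that are nonzero at $t=i$ are nonzero for all but finitely many real $t$. So (a) and (b) follow from Theorems \ref{thm:1} and \ref{thm:2}.

For a plane pressure wave travelling in the direction of a unit vector $e$, the matrix $\sigma$ is at every point a nonzero multiple of $(\lambda_0-\lambda)\Id+2(\mu_0-\mu)\,e\otimes e$. Under the stated conditions it is invertible on $\p D$, and (b) applies at every boundary point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.} 17 (1964).

\bibitem{ACF} H. W. Alt, L. A. Caffarelli, A. Friedman, Variational problems with two phases and their free boundaries. \emph{Trans. Amer. Math. Soc.} 282 (1984).

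\bibitem{A+} H. Ammari, Y. Capdeboscq, H. Kang, H. Lee, G. W. Milton, H. Zribi, Progress on the strong Eshelby's conjecture and extremal structures for the elastic moment tensor. \emph{J. Math. Pures Appl.} 94 (2010).

\bibitem{And} J. Andersson, Optimal regularity for the Signorini problem and its free boundary. \emph{Invent. Math.} 204 (2016).

\bibitem{ALS} J. Andersson, E. Lindgren, H. Shahgholian, Optimal regularity for the no-sign obstacle problem. \emph{Comm. Pure Appl. Math.} 66 (2013).

\bibitem{BDLM} Z. Bai, H. Diao, H. Liu, Q. Meng, Stable determination of an elastic medium scatterer by a single far-field measurement and beyond. \emph{Calc. Var. Partial Differential Equations} 61 (2022).

\bibitem{BL} E. Bl{\aa}sten, Y.-H. Lin, Radiating and non-radiating sources in elasticity. \emph{Inverse Problems} 35 (2019).

\bibitem{BPS} E. Bl{\aa}sten, L. P\"aiv\"arinta, J. Sylvester, Corners always scatter. \emph{Comm. Math. Phys.} 331 (2014).

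\bibitem{Caf} L. A. Caffarelli, The regularity of free boundaries in higher dimensions. \emph{Acta Math.} 139 (1977).

\bibitem{Caf2} L. A. Caffarelli, A remark on the Hausdorff measure of a free boundary, and the convergence of coincidence sets. \emph{Boll. Un. Mat. Ital. A} 18 (1981).

\bibitem{CJK} L. A. Caffarelli, D. Jerison, C. E. Kenig, Some new monotonicity theorems with applications to free boundary problems. \emph{Ann. of Math.} 155 (2002).

\bibitem{CKS} L. A. Caffarelli, L. Karp, H. Shahgholian, Regularity of a free boundary with application to the Pompeiu problem. \emph{Ann. of Math.} 151 (2000).

\bibitem{CV} F. Cakoni, M. S. Vogelius, Singularities almost always scatter: regularity results for non-scattering inhomogeneities. \emph{Comm. Pure Appl. Math.} 76 (2023).

\bibitem{CVX} F. Cakoni, M. S. Vogelius, J. Xiao, On the regularity of non-scattering anisotropic inhomogeneities. \emph{Arch. Ration. Mech. Anal.} 247 (2023).

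\bibitem{DLS} H. Diao, H. Liu, B. Sun, On a local geometric property of the generalized elastic transmission eigenfunctions and application. \emph{Inverse Problems} 37 (2021).

\bibitem{FKS} A. Figalli, S. Kim, H. Shahgholian, Lipschitz regularity in vectorial linear transmission problems. \emph{Nonlinear Anal.} 221 (2022).

\bibitem{FS} A. Figalli, H. Shahgholian, A general class of free boundary problems for fully nonlinear elliptic equations. \emph{Arch. Ration. Mech. Anal.} 213 (2014).

\bibitem{GM} M. Giaquinta, L. Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, 2nd ed. Edizioni della Normale, 2012.

\bibitem{KM} H. Kang, G. W. Milton, Solutions to the P\'olya--Szeg\H{o} conjecture and the weak Eshelby conjecture. \emph{Arch. Ration. Mech. Anal.} 188 (2008).

\bibitem{KNS} D. Kinderlehrer, L. Nirenberg, J. Spruck, Regularity in elliptic free boundary problems I. \emph{J. Analyse Math.} 34 (1978).

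\bibitem{KSS} P.-Z. Kow, M. Salo, H. Shahgholian, On scattering behavior of corner domains with anisotropic inhomogeneities. \emph{SIAM J. Math. Anal.} 56 (2024).

\bibitem{Mor} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}. Springer, 1966.

\bibitem{Nit} J. A. Nitsche, On Korn's second inequality. \emph{RAIRO Anal. Num\'er.} 15 (1981).

\bibitem{PSU} A. Petrosyan, H. Shahgholian, N. Uraltseva, \emph{Regularity of free boundaries in obstacle-type problems}. Amer. Math. Soc., 2012.

\bibitem{Rod} G. J. Rodin, Eshelby's inclusion problem for polygons and polyhedra. \emph{J. Mech. Phys. Solids} 44 (1996).

\bibitem{SS} M. Salo, H. Shahgholian, Free boundary methods and non-scattering phenomena. \emph{Res. Math. Sci.} 8 (2021).

\bibitem{Survey} \emph{When waves meet free boundaries: obstacle and Bernoulli problems in scattering}. Preprint, arXiv:2612.39069 (2026).

\end{thebibliography}

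\end{document}
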